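# Costly Verification in Collective Decisions with Arbitrary Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal chooses among alternatives using information held by strategic agents. Transfers are unavailable, but each agent can be verified at a cost. For two alternatives, Erlanson and Kleiner showed that a weighted voting rule is optimal when the agents' preferences are aligned with the principal's. We remove the alignment assumption and give the optimal weights explicitly, for any number of agents and all independent distributions with finite means. We then characterize the optimal mechanisms for many alternatives and arbitrary privately known preferences. Finally, we determine exactly the preference domains on which ex-post incentive compatibility is costless.

## 1 Introduction

Those who know the facts relevant to a public decision usually have a stake in it. If their claims can be checked at a cost, the decision maker must decide how much weight to give each claim and when to check it.

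Erlanson and Kleiner (2020, henceforth EK) answer this question for a choice between a new policy and the status quo. They assume alignment: an agent who supports the policy always holds more favorable information than he would if he opposed it. In a merger review, this is natural for the merging firms but not for their competitors. A competitor may welcome a merger that raises prices and resist one that lowers costs. Many decisions also involve several alternatives, whose ranking by each agent is itself private.

Our first result, Theorem 1, solves the problem of EK with no alignment assumption. A deterministic, ex-post incentive compatible voting rule is optimal. An agent's weights solve one-dimensional equations that involve only his own distribution and verification cost. There are three regimes. In the first, the mechanism is that of EK. In the second, the direction of the agent's vote is ignored and only verifiable claims matter. In the third, he is verified whatever he reports when the other agents leave the decision close, and his information is then used at face value.

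Theorem 2 allows any compact set of alternatives and privately known cardinal preferences. Every optimal mechanism maximizes a sum of individual scores. For each preference, the lowest types are bunched. An agent is verified when the shadow cost of leaving him unchecked, at the chosen alternative, exceeds his verification cost.

Theorem 3 shows how far ex-post implementation extends. It is costless in every environment if and only if agents have two indifference classes and can differ only in which class they prefer. For a utilitarian principal, it is costless exactly on plurality and veto domains, where we again give the optimal mechanism explicitly.

We keep independence of types and perfect verification throughout. Theorem 2 identifies the scores as solutions of a convex program and does not give them in closed form.

Section 2 presents the model, and Sections 3, 4 and 5 present the three theorems. Proofs not given in the text are in the Appendix.

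### Related Literature

Costly verification goes back to Townsend (1979). Ben-Porath, Dekel and Lipman (2014) study it in an allocation problem without transfers, and the equation for their critical value reappears in our first regime.

EK prove optimality of voting-with-evidence under alignment and compute the weights for two agents in a utilitarian setting. Their Remark 2 suggests that strong misalignment calls for either additional verification or an adjustment of the weights. Theorem 1 determines when each is needed and what the resulting mechanism is. Ben-Porath, Dekel and Lipman (2019) reduce a class of costly verification problems to disclosure games that can be solved agent by agent. Their reduction allows several alternatives, but assumes two indifference classes and alignment. We therefore claim no novelty for the aligned case of Theorem 1.

The closest work with more than two utility levels is Hu and Li (2026). They assign items of different qualities to agents whose preferences over lotteries are commonly known. They characterize optimal mechanisms through mean-preserving scores and show that ex-post incentive compatibility can be costly with three qualities. Theorem 2 takes their form when preferences are known. Its contribution is to allow private preferences, including a continuum of them. Treating multipliers as flows between types follows Cai, Devanur and Weinberg (2016).

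For voting without verification, see Schmitz and Tröger (2012) and Azrieli and Kim (2014). Kattwinkel and Knoepfle (2023) study verification when the principal has a correlated signal.

## 2 Model and Preliminaries

A principal chooses an alternative $x$ from a compact metric space $X$. A *preference* is a continuous function $u:X\to[0,1]$ with minimum $0$ and maximum $1$. Agent $i\in\{1,\dots,I\}$ has a private type $\theta_i=(u_i,t_i)$ in a Borel set $\Theta_i\subseteq U_i\times\mathbb R$. Here $U_i$ is a set of preferences that is compact in the supremum norm. For finite $X$, this allows all nonconstant von Neumann–Morgenstern preferences.

The agent maximizes the expectation of $u_i(x)$. His *intensity* $t_i$, which may have either sign, is the weight the principal puts on this utility. The principal privately observes a signal $\theta_0$, with values in a standard Borel space. She can learn $\theta_i$ at cost $c_i>0$, and $a_i\in\{0,1\}$ records whether she does. Her expected payoff is

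$$V=\mathbb E\Big[g(x,\theta_0)+\sum_i\big(t_iu_i(x)-c_ia_i\big)\Big].$$

The function $g$ is measurable, and continuous in $x$. The variables $\theta_0,\dots,\theta_I$ are independent, $\theta_i$ has distribution $F_i$, and $|t_i|$ and $\max_x|g(x,\theta_0)|$ are integrable. A utilitarian principal corresponds to $t_i>0$. An agent who can be verified for free can be absorbed into $\theta_0$.

Following EK (Appendix A.1), we work with direct mechanisms. A *mechanism* measurably assigns a lottery over $(x,a_1,\dots,a_I)$ to each signal and profile of reports. An agent caught lying receives his worst alternative. When the others are truthful, define

$$Q_i(\theta_i)=\mathbb E[u_i(x)\mid\theta_i],\qquad Y_i(\theta_i,u)=\mathbb E[u(x)(1-a_i)\mid\theta_i],\qquad \varphi_i(u)=\sup_{\theta_i}Y_i(\theta_i,u).$$

Thus $Y_i(\theta_i,u)$ is what an agent with preference $u$ obtains by falsely reporting $\theta_i$.

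**Definition 1.** A mechanism is *Bayesian incentive compatible* (BIC) if $Q_i(u_i,t_i)\ge\varphi_i(u_i)$ for all agents and types. It is *ex-post incentive compatible* (EPIC) if the same inequalities hold conditional on every $\theta_{-i}=(\theta_0,(\theta_j)_{j\ne i})$.

The principal's problem is

$$\max V\quad\text{over BIC mechanisms.}\tag{P}$$

Agent $i$ is *two-sided* if $U_i\subseteq\{z_i,1-z_i\}$ for some preference $z_i:X\to\{0,1\}$. His *supporter* types $\Theta_i^+$ have preference $z_i$, and his *opponent* types $\Theta_i^-$ have preference $1-z_i$. Put $v_i=t_i$ on $\Theta_i^+$ and $v_i=-t_i$ on $\Theta_i^-$. Then $t_iu_i(x)$ equals $v_iz_i(x)$ up to a term independent of the mechanism, which we drop in Section 3.

With two alternatives, every agent is two-sided. The model of EK is the case $X=\{0,1\}$, $z_i(x)=x$ and $g=0$, with their type being our $v_i$. Their *alignment* assumption requires $v_i$ to be smaller at every opponent type than at every supporter type.

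For a two-sided agent, let $Z_i(\theta_i)=\mathbb E[z_i(x)\mid\theta_i]$, $\phi_i^+=\inf_{\Theta_i^+}Z_i$ and $\phi_i^-=\sup_{\Theta_i^-}Z_i$, where $\inf\emptyset=1$ and $\sup\emptyset=0$. We write $(y)_+=\max\{y,0\}$. The following is a form of Lemma 1 in EK.

**Lemma 1.** *In a BIC mechanism, every type of a two-sided agent satisfies*

$$\mathbb E[a_i\mid\theta_i]\ge(Z_i(\theta_i)-\phi_i^+)_++(\phi_i^--Z_i(\theta_i))_+.$$

*Proof.* No supporter gains by reporting $\theta_i$, so $\mathbb E[z_ia_i\mid\theta_i]\ge Z_i(\theta_i)-\phi_i^+$. No opponent gains, so $\mathbb E[(1-z_i)a_i\mid\theta_i]\ge\phi_i^--Z_i(\theta_i)$. Both left-hand sides are nonnegative, and their sum is $\mathbb E[a_i\mid\theta_i]$. ∎

## 3 Voting-with-evidence without alignment

In this section all agents are two-sided.

### 3.1 Optimal mechanism

Given *baselines* $\omega_i^+,\omega_i^-\in\mathbb R$, in either order, define the weight

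$$w_i(\theta_i)=\begin{cases}\max\big\{\omega_i^+,\ v_i-c_i,\ \min\{v_i,\omega_i^-\}\big\}&\text{on }\Theta_i^+,\\[2pt] \min\big\{\omega_i^-,\ v_i+c_i,\ \max\{v_i,\omega_i^+\}\big\}&\text{on }\Theta_i^-.\end{cases}\tag{1}$$

An *extended voting-with-evidence mechanism* chooses a maximizer of $g(x,\theta_0)+\sum_iw_iz_i(x)$. Ties are broken by any measurable function of the weights and $\theta_0$.

Fixing $\theta_{-i}$, let $q_i(y)\in\{0,1\}$ be the resulting value of $z_i$ when $i$'s weight is $y$. Adding the optimality inequalities at two values of $y$ shows that $q_i$ is nondecreasing. The mechanism verifies agent $i$ if and only if

$$q_i(w_i)>q_i(\omega_i^+)\quad\text{or}\quad q_i(w_i)<q_i(\omega_i^-).\tag{2}$$

**Remark 1.** Every such mechanism is EPIC. A supporter has $w_i\ge\omega_i^+$, so the truth gives him at least $q_i(\omega_i^+)$. By (2), no report yields $z_i=1$ without verification unless $q_i(\omega_i^+)=1$. The argument for opponents is symmetric.

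We now choose the baselines, dropping the index $i$. Let

$$h(\theta,\omega)=\begin{cases}c-\min\{(v-\omega)_+,c\}&\text{on }\Theta^+,\\ c-\min\{(\omega-v)_+,c\}&\text{on }\Theta^-,\end{cases}$$

and for $\kappa\in[0,1]$ let

$$\begin{aligned}b^+(\theta;\omega,\kappa)&=\mathbf 1_{\Theta^+}\min\{v-\omega,c\}+\kappa h(\theta,\omega),\\ b^-(\theta;\omega,\kappa)&=\mathbf 1_{\Theta^-}\min\{\omega-v,c\}+\kappa h(\theta,\omega).\end{aligned}\tag{3}$$

**Lemma 2.** *If $\Theta^+$ has positive probability, then $\mathbb E\,b^+(\theta;\omega,\kappa)=0$ has a unique solution $\omega^+(\kappa)$, which is continuous and nondecreasing in $\kappa$. If $\Theta^-$ has positive probability, then $\mathbb E\,b^-(\theta;\omega,\kappa)=0$ has a unique solution $\omega^-(\kappa)$, which is continuous and nonincreasing in $\kappa$.*

Let $\kappa$ be the smallest number in $[0,1]$ with $\omega^-(\kappa)\le\omega^+(\kappa)$, and let $\kappa=1$ if there is none. The *optimal baselines* are $\omega^\pm=\omega^\pm(\kappa)$. If one side has probability zero, set $\kappa=0$ and give that side the baseline of the other. In all cases $\mathbb E\,b^\pm(\theta;\omega^\pm,\kappa)=0$, and continuity gives

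$$\omega^-<\omega^+\ \Rightarrow\ \kappa=0,\qquad\qquad \omega^+<\omega^-\ \Rightarrow\ \kappa=1.\tag{4}$$

**Theorem 1.** *Suppose all agents are two-sided. Every extended voting-with-evidence mechanism with the optimal baselines solves (P). The value of (P) is*

$$\mathbb E\max_x\Big[g(x,\theta_0)+\sum_iw_i(\theta_i)z_i(x)\Big],$$

*and every solution chooses a maximizer of this sum almost surely.*

The proof shows that, in any BIC mechanism, the cost of verifying agent $i$ is at least $\mathbb E[(v_i-w_i)z_i(x)]$. The principal can therefore do no better than if the agent's value were $w_i$ and were public. Rule (2) attains this bound. The proof is unchanged if $c_i$ is a positive integrable function of the type.

### 3.2 The three regimes

*Votes count: $\omega^-<\omega^+$.* The weights are $\max\{\omega^+,v-c\}$ for supporters and $\min\{\omega^-,v+c\}$ for opponents, as in EK. The baselines solve

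$$\mathbb E[v\mid\Theta^+]=\mathbb E[\max\{\omega^+,v-c\}\mid\Theta^+],\qquad \mathbb E[v\mid\Theta^-]=\mathbb E[\min\{\omega^-,v+c\}\mid\Theta^-].$$

These are the equations that EK derive for two agents. They force some supporter to have $v\le\omega^+(0)$ and some opponent to have $v\ge\omega^-(0)$. Hence alignment implies this regime whenever both sides have positive probability.

*Only claims count: $\omega^-=\omega^+$.* The weights have the same form, but both sides share one baseline. The agent affects the decision only by making a claim that is verified when decisive.

*Close decisions are always checked: $\omega^+<\omega^-$.* Suppose the other reports place the threshold of $q_i$ strictly between the baselines. Then (2) calls for verification after every report. Since the cost is paid in any case, (1) assigns weight $v$ to all values between the baselines, on both sides.

**Example 1.** Let $X=\{0,1\}$, $z(x)=x$ and $g=0$. Let $v$ be uniform on $[-1,1]$, with the agent supporting the policy exactly when $v<0$, and let $c<1/4$. For $\kappa=1$ and $\omega\in[-1,0]$, we have $\mathbb E\,b^+=c-(1+\omega)^2/4$. Hence $\omega^+=2\sqrt c-1$ and, by symmetry, $\omega^-=1-2\sqrt c$. Whoever the other agents are, the optimal weight is $v$ truncated to the interval between these numbers.

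If this agent is alone, the principal obtains $1/4-c>0$. A mechanism in which every supporter obtains the policy at least as often as every opponent yields at most $0$. The third regime therefore cannot be dispensed with.

## 4 Arbitrary preferences

We return to the general model. A *price system* specifies two objects for each agent: an integrable bonus $\eta_i(\theta_i)\ge0$, and a finite nonnegative measure $\lambda_i(\theta_i,\cdot)$ on $U_i$ that is measurable in $\theta_i$. They must satisfy the balance condition

$$\mathbb E[\lambda_i(\theta_i,B)]=\mathbb E[\eta_i(\theta_i)\mathbf 1\{u_i\in B\}]\quad\text{for all Borel }B\subseteq U_i.\tag{5}$$

The measure $\lambda_i(\theta_i,\cdot)$ prices the temptation of each preference to report $\theta_i$. The shadow cost of choosing $x$ without verifying this report is

$$\ell_i(\theta_i,x)=\int u(x)\,\lambda_i(\theta_i,du).$$

Define the total score and its expected maximum by

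$$S(\theta,x)=g(x,\theta_0)+\sum_i\Big[(t_i+\eta_i(\theta_i))u_i(x)-\min\{c_i,\ell_i(\theta_i,x)\}\Big],\qquad D(\eta,\lambda)=\mathbb E\max_xS(\theta,x).$$

The functional $D$ is convex.

**Theorem 2.**

*(a) Problem (P) has a solution, and its value is the minimum of $D$ over price systems.*

*(b) There are measurable baselines $\omega_i:U_i\to[-\infty,\infty)$ and a minimizing price system such that*

$$t_i+\eta_i(\theta_i)=\max\{t_i,\omega_i(u_i)\},$$

*and $\lambda_i$ depends on $\theta_i$ only through $u_i$ and this number.*

*(c) A BIC mechanism and a price system are both optimal if and only if the following hold almost surely, for all $i$:*

1. *The chosen alternative $x$ maximizes $S(\theta,\cdot)$.*
2. *Agent $i$ is verified if $\ell_i(\theta_i,x)>c_i$, and is not verified if $\ell_i(\theta_i,x)<c_i$.*
3. *$Q_i(\theta_i)=\varphi_i(u_i)$ if $\eta_i(\theta_i)>0$, and $Y_i(\theta_i,u)=\varphi_i(u)$ for $\lambda_i(\theta_i,\cdot)$-almost every $u$.*

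The decision thus remains a weighted vote. Types with preference $u$ and intensity below $\omega_i(u)$ are scored identically and are held to the utility $\varphi_i(u)$. Each agent's score is reduced by the cheaper of two ways to deal with lying: verifying him, or accepting the temptation that an unchecked outcome creates.

**Remark 2.** Suppose $U_i=\{u_i\}$, so that $\lambda_i$ is a scalar. Subtracting $\min\{\eta_i,\lambda_i\}$ from both prices preserves (5) and does not raise $D$. With $\rho_i=t_i+\eta_i-\lambda_i$, the agent's score becomes

$$\max\{\rho_iu_i(x),\ t_iu_i(x)-c_i\},\qquad\text{where }\mathbb E\rho_i=\mathbb Et_i.$$

This is the form that Hu and Li (2026, Theorem 1) obtain for vertical assignment.

It also applies to the level $x\in[0,1]$ of a public good with several agents, a problem that EK (Section 5.2) leave open. Take a continuous provision cost $C$ and allow lotteries. The optimal level then maximizes $\sum_i\max\{\rho_ix,t_ix-c_i\}-C(x)$, and agent $i$ is verified when $(t_i-\rho_i)x>c_i$.

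## 5 Limits of the BIC-EPIC equivalence

In this section $X$ is finite. A $\{0,1\}$-valued preference *approves* the alternatives where it equals $1$ and *rejects* the others. A set of such preferences is a *plurality domain* if no alternative is approved by two of them. It is a *veto domain* if no alternative is rejected by two of them. For example, each agent may care only about electing one privately known candidate, or only about blocking one.

**Proposition 1.** *Suppose that $t_i\ge0$ and that each $U_i$ is a plurality or veto domain. Let $\omega_i(u)$ solve*

$$\mathbb E[\min\{t_i-\omega_i(u),c_i\}\mid u_i=u]=0,$$

*with $\omega_i(u)=0$ if $u$ has probability zero, and put $w_i=\max\{\omega_i(u_i),t_i-c_i\}$. Choose $x$ to maximize $g(x,\theta_0)+\sum_iw_iu_i(x)$, breaking ties by a fixed order. Verify agent $i$ if and only if lowering his weight to $\omega_i(u_i)$ would lower $u_i(x)$. This mechanism is EPIC and solves (P).*

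Say that *EPIC is costless* on a nonempty set $U$ of preferences if some EPIC mechanism solves (P) in every environment in which all preferences belong to $U$.

**Theorem 3.**

*(a) EPIC is costless on $U$ if and only if $U\subseteq\{z,1-z\}$ for some $\{0,1\}$-valued $z$.*

*(b) Among environments with positive intensities, EPIC is costless on $U$ if and only if $U$ is a plurality domain or a veto domain.*

Outside these domains, the principal gains by offsetting a temptation to lie in one state against a loss from lying in another. The counterexamples have one agent and a binary signal, which plays the role of the other agents' reports.

## A Appendix

### A.1 Proof of Theorem 1

*Proof of Lemma 2.* The function $b^+$ is a convex combination of its values at $\kappa=0$ and $\kappa=1$. These are $\mathbf 1_{\Theta^+}\min\{v-\omega,c\}$ and

$$b^+(\theta;\omega,1)=\begin{cases}c-(\omega-v)_+&\text{on }\Theta^+,\\ c-\min\{(\omega-v)_+,c\}&\text{on }\Theta^-.\end{cases}\tag{6}$$

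Hence $\mathbb E\,b^+$ is jointly continuous and nonincreasing in $\omega$. It is positive for very negative $\omega$ and tends to $-\infty$ as $\omega\to\infty$.

At any zero, supporters with $v\le\omega$ have positive probability. Otherwise $b^+$ would be almost surely positive on $\Theta^+$ and nonnegative on $\Theta^-$. For these supporters $b^+=v-\omega+\kappa c$, so $\mathbb E\,b^+$ decreases strictly to the right of any zero. The zero is therefore unique, and it is continuous in $\kappa$. It is nondecreasing because $h\ge0$.

The claims for $b^-$ follow by exchanging the two sides and changing the signs of $v$ and $\omega$. ∎

From now on, $b^\pm$ denotes $b^\pm(\theta;\omega^\pm,\kappa)$ at the optimal baselines.

**Lemma 3.** *For every type, $v-w=b^+-b^-$. Moreover:*

*(i) $b^+\le c$, and $b^+\ge0$ on $\Theta^-$. If $w>\omega^+$ then $b^+=c$, and if $w<\omega^+$ then $b^+=0$.*

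*(ii) $b^-\le c$, and $b^-\ge0$ on $\Theta^+$. If $w<\omega^-$ then $b^-=c$, and if $w>\omega^-$ then $b^-=0$.*

*Proof.* By symmetry, it suffices to prove the identity on $\Theta^+$ and part (i). On $\Theta^+$,

$$v-b^++b^-=\max\{\omega^+,v-c\}+\kappa\big[h(\theta,\omega^-)-h(\theta,\omega^+)\big].$$

If $\omega^-\le\omega^+$, the last term vanishes by (4), and the first equals $w$. Otherwise $\kappa=1$, and the expression equals $\max\{v,\omega^+\}-\min\{(v-\omega^-)_+,c\}$. On the four intervals separated by $\omega^+$, $\omega^-$ and $\omega^-+c$, this is respectively $\omega^+$, $v$, $\omega^-$ and $v-c$. It therefore agrees with (1).

The two bounds in (i) follow from (3) and (6). If $w>\omega^+$, then (1) leaves two possibilities:

- The type is a supporter with $v-c>\omega^+$. Then $h(\theta,\omega^+)=0$ and $b^+=c$.
- Both $v$ and $\omega^-$ exceed $\omega^+$. Then $\kappa=1$, and (6) gives $b^+=c$.

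If $w<\omega^+$, the type is an opponent, and either $\omega^-<\omega^+$ or $v+c<\omega^+$. In the first case $\kappa=0$, and in the second $h(\theta,\omega^+)=0$. In both cases $b^+=0$. ∎

*Proof of Theorem 1.* Take a BIC mechanism and fix an agent. Since $Z\ge\phi^+$ on $\Theta^+$, Lemma 3 gives $b^+(Z-\phi^+)\le c(Z-\phi^+)_+$ for every type. Likewise $b^-(\phi^--Z)\le c(\phi^--Z)_+$. Using $\mathbb E\,b^\pm=0$ and Lemma 1,

$$\mathbb E[(v-w)Z]=\mathbb E\big[b^+(Z-\phi^+)+b^-(\phi^--Z)\big]\le\mathbb E[ca].$$

Summing over agents yields

$$V\le\mathbb E\Big[g+\sum_iw_iz_i(x)\Big]\le\mathbb E\max_x\Big[g+\sum_iw_iz_i(x)\Big].\tag{7}$$

Now take an extended voting-with-evidence mechanism with the optimal baselines. It is BIC by Remark 1. Fix $i$ and $\theta_{-i}$. Since $q$ is nondecreasing, Lemma 3 and (2) give, for every type,

$$\begin{aligned}&b^+\big(q(w)-q(\omega^+)\big)+b^-\big(q(\omega^-)-q(w)\big)\\&\qquad=c\big(q(w)-q(\omega^+)\big)_++c\big(q(\omega^-)-q(w)\big)_+=ca.\end{aligned}$$

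Integrating over $\theta_i$ gives $\mathbb E[(v-w)q(w)]=\mathbb E[ca]$. Both inequalities in (7) therefore hold with equality, and the mechanism is optimal. Any other optimal mechanism must also make the second inequality an equality, which proves the last claim. ∎

### A.2 Proof of Theorem 2

**Step 1: Weak duality.** For a mechanism $\pi$ and a price system, put

$$\begin{aligned}L(\pi;\eta,\lambda)&=V(\pi)+\sum_i\mathbb E\Big[\eta_iQ_i-\int Y_i(\theta_i,u)\,\lambda_i(\theta_i,du)\Big]\\ &=\mathbb E\Big[g+\sum_i\big((t_i+\eta_i)u_i(x)-c_ia_i-(1-a_i)\ell_i(\theta_i,x)\big)\Big].\end{aligned}$$

Thus $L\le D$, with equality exactly when conditions 1 and 2 hold almost surely. By measurable selection, $\max_\pi L=D$. By (5),

$$L-V=\sum_i\mathbb E\Big[\eta_i\big(Q_i-\varphi_i(u_i)\big)+\int\big(\varphi_i(u)-Y_i(\theta_i,u)\big)\lambda_i(\theta_i,du)\Big].$$

For a BIC mechanism this is nonnegative, and it vanishes exactly when condition 3 holds almost surely. Hence $V\le D$, and (c) will follow from (a). Let $D^*$ be the infimum of $D$ over price systems. It is finite because constant mechanisms are BIC.

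**Step 2: Some BIC mechanism attains $D^*$.** Identify mechanisms that agree almost everywhere. They form a convex, weak\*-compact subset of the dual of $L^1(\Theta;C(X\times\{0,1\}^I))$, where $\Theta$ is the space of signals and type profiles. On this set $L$ is continuous and affine. It is also affine in the price system, and price systems form a convex cone.

The minimax theorem of Fan (1953) allows us to exchange a maximum over a compact convex set with an infimum over a convex set, for a function that is continuous and concave in the first argument and convex in the second. It yields a mechanism $\pi$ with

$$\inf_{\eta,\lambda}L(\pi;\eta,\lambda)=D^*.$$

Since $L-V$ is homogeneous of degree one in prices and $D^*$ is finite, $L-V\ge0$ for all price systems. Consequently $V(\pi)=D^*$.

Fix $i$ and a Borel set $E\subseteq\Theta_i\times\Theta_i$. Set the other agents' prices to zero, and let

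$$\eta_i(\theta_i)=\int\mathbf 1_E(\theta_i,\theta_i')\,dF_i(\theta_i'),\qquad \lambda_i(\theta_i',B)=\int\mathbf 1_E(\theta_i,\theta_i')\mathbf 1\{u_i\in B\}\,dF_i(\theta_i).$$

These satisfy (5), so $\iint_E[Q_i(\theta_i)-Y_i(\theta_i',u_i)]\,dF_i\,dF_i\ge0$. Thus the incentive constraint holds for almost every pair of types.

Let $\bar\varphi_i(u)=\operatorname{ess\,sup}_{\theta_i}Y_i(\theta_i,u)$. By Fubini's theorem, $Q_i(\theta_i)\ge\bar\varphi_i(u_i)$ for almost every $\theta_i$. Both $Y_i(\theta_i,\cdot)$ and $\bar\varphi_i$ are 1-Lipschitz, and $U_i$ is separable. So almost every $\theta_i$ also satisfies $Y_i(\theta_i,u)\le\bar\varphi_i(u)$ for all $u$.

Call a type *exceptional* if either property fails. Whenever some report is exceptional, modify $\pi$ to verify everyone and to choose, measurably, a favorite alternative of the first agent with such a report. This changes neither $V$ nor the interim quantities of unexceptional types. Exceptional types now have $Q_i=1$ and $Y_i=0$. The modified mechanism is BIC and attains $D^*$.

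**Step 3: Some price system attains $D^*$.** Let $(\eta^n,\lambda^n)$ be a minimizing sequence, with scores $S^n$. Put $k=\max_x|g|+\sum_i(|t_i|+c_i)$. Choosing a favorite alternative of the agent with the largest bonus shows that

$$\max_xS^n\ \ge\ -k+\max_i\eta_i^n\ \ge\ -k+\sum_i\eta_i^n-\sum_{i<j}\sqrt{\eta_i^n\eta_j^n}.\tag{8}$$

By the first inequality, $\mathbb E\eta_i^n$ is bounded. Let $m_i^n$ be the measure on $U_i$ given by either side of (5). After passing to a subsequence, $m_i^n$ converges weakly to a finite measure $m_i$.

By Komlós (1967), an $L^1$-bounded sequence has a subsequence all of whose subsequences converge almost surely, in Cesàro mean, to one integrable limit. Apply this diagonally to $\eta_i^n$ and to $\int f\,d\lambda_i^n$, for $f$ in a countable dense subset of $C(U_i)$ containing $1$. Cesàro means preserve (5) and the limits $m_i$, and they remain minimizing because $D$ is convex. We may therefore assume that, almost surely, $\eta_i^n\to\eta_i$ and $\lambda_i^n(\theta_i,\cdot)\to\lambda_i(\theta_i,\cdot)$ weakly. The limit need not satisfy (5), but $S$ and $D$ are defined for it, and $S^n(\theta,x)\to S(\theta,x)$ for every $x$.

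By independence, $\mathbb E[\eta_i^n\eta_j^n]$ is bounded for $i\ne j$. The square roots in (8) are thus bounded in $L^2$, hence uniformly integrable. Fatou's lemma therefore applies to $\max_xS^n-\sum_i\eta_i^n$ and gives

$$D(\eta,\lambda)+\sum_i\big(m_i(U_i)-\mathbb E\eta_i\big)\le D^*.\tag{9}$$

It remains to restore balance. Let $m_i^\lambda$ and $m_i^\eta$ be the left and right sides of (5) at the limit. Fatou's lemma, applied with nonnegative continuous test functions, gives $m_i^\lambda\le m_i$ and $m_i^\eta\le m_i$. Put $\nu_i=m_i^\lambda\wedge m_i^\eta$ and

$$\lambda_i'(\theta_i,du)=\frac{d\nu_i}{dm_i^\lambda}(u)\,\lambda_i(\theta_i,du)+(m_i^\eta-\nu_i)(du).$$

Then $(\eta,\lambda')$ satisfies (5). Adding mass to $\lambda_i$ does not raise $D$. Removing mass raises $D$ by at most the expected mass removed, which is

$$(m_i^\lambda-\nu_i)(U_i)=(m_i^\lambda\vee m_i^\eta-m_i^\eta)(U_i)\le m_i(U_i)-\mathbb E\eta_i.$$

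By (9), $D(\eta,\lambda')\le D^*$. This proves (a), and hence (c).

**Step 4: Bunching.** Take a minimizing price system, fix an agent and drop his index. Define $\omega(u)$ by

$$\mathbb E[(\omega(u)-t)_+\mid u]=\mathbb E[\eta\mid u],$$

with $\omega(u)=-\infty$ if the right side is zero. The solution is unique and measurable, because the left side is continuous in $\omega$ and strictly increasing wherever it is positive.

Let $\tau=\max\{t,\omega(u)\}$ and $\sigma=t+\eta$. They have the same mean conditional on $u$. Moreover, for all $y$,

$$\mathbb E[(\tau-y)_+\mid u]\le\mathbb E[(\sigma-y)_+\mid u].$$

For $y\ge\omega(u)$ this holds because $\sigma\ge t$. For $y<\omega(u)$ it holds because the left side equals $\mathbb E[\sigma\mid u]-y$. Thus, conditional on $u$, $\tau$ is smaller than $\sigma$ in the convex order.

The conditional Strassen theorem (Leskelä and Vihola, 2017, Theorem 1.4) now provides a triple $(\hat\tau,\hat\sigma,\hat u)$ with

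$$(\hat\tau,\hat u)\sim(\tau,u),\qquad(\hat\sigma,\hat u)\sim(\sigma,u),\qquad\mathbb E[\hat\sigma\mid\hat\tau,\hat u]=\hat\tau.$$

Draw $\hat\theta$ from the conditional distribution of the type given $(\sigma,u)=(\hat\sigma,\hat u)$, so that $\hat\theta\sim F$. Define

$$\eta^*=\tau-t,\qquad\lambda^*(\theta,\cdot)=\mathbb E[\lambda(\hat\theta,\cdot)\mid\hat\tau=\tau,\ \hat u=u].$$

Both sides of (5) are unchanged. Carry out this construction independently for all agents. For fixed preferences and signal, $\max_xS$ is convex in $(t_i+\eta_i,\lambda_i)_i$. Jensen's inequality, conditional on $\theta_0$ and all $(\hat\tau_i,\hat u_i)$, gives $D(\eta^*,\lambda^*)\le D(\eta,\lambda)$. This proves (b). ∎

### A.3 Omitted proofs from Section 5

*Proof of Proposition 1.* The baselines exist by Lemma 2 with $\kappa=0$, and they are nonnegative because $t_i\ge0$. Fix $i$ and $\theta_{-i}$, and drop the index. Let $\xi(y,u)$ be the alternative chosen when the agent has weight $y$ and preference $u$.

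Incentive compatibility follows from a variant of the usual argument for approval voting (Brams and Fishburn, 1978). The weight $y$ does not affect the ranking of alternatives within a level set of $u$. Hence an unverified report with preference $u'$ yields $x'=\xi(\omega(u'),u')$.

Suppose a type with preference $u$ and weight $w$ gains from such a report. Then $x=\xi(w,u)$ satisfies $u(x)=0$, while $u(x')=1$. Adding the optimality inequalities for the two choices gives

$$\omega(u')\,[u'(x')-u'(x)]>w\ge\omega(u)\ge0.$$

The first inequality is strict because a fixed order cannot break a tie both ways. It follows that $u'\ne u$, that both preferences approve $x'$, and that both reject $x$. This is impossible in a plurality or veto domain, so the mechanism is EPIC.

For optimality, let $b=t-w=\min\{t-\omega(u),c\}$, so that $\mathbb E[b\mid u]=0$. Any BIC mechanism satisfies $0\le Q-\varphi(u)\le\mathbb E[a\mid\theta]$. Therefore

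$$\mathbb E[(t-w)Q]=\mathbb E[b\,(Q-\varphi(u))]\le\mathbb E[ca].$$

As in (7), this gives $V\le\mathbb E\max_x[g+\sum_iw_iu_i(x)]$. In the proposed mechanism, $a=u(\xi(w,u))-u(\xi(\omega(u),u))$, and $a=1$ implies $b=c$. Hence $\mathbb E[b\,u(\xi(w,u))]=\mathbb E[ba]=\mathbb E[ca]$, and the bound is attained. ∎

*Proof of Theorem 3.* Sufficiency follows from Theorem 1, Remark 1 and Proposition 1. For necessity we use one agent with two equally likely types, and a signal that is uniform on $\{1,2\}$.

*Case 1: Some $u\in U$ takes a value $y\in(0,1)$.* Choose $x_0,x_1,x_2$ with utilities $0,y,1$. Let the types be $(u,1)$ and $(u,3)$, and let $c=y^2$. Put $K_1=\{x_0,x_1\}$, $K_2=\{x_2\}$ and

$$g(x,j)=-2u(x)-2\cdot\mathbf 1\{x\notin K_j\}.$$

At signal 1, the first-best choice is $x_0$ for the low type and $x_1$ for the high type. At signal 2 it is $x_2$ for both. Any other choice loses at least $y$.

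The first-best rule is BIC if the high report is verified with probability $y$ at signal 2, since the low type then obtains $1/2$ from either report. This mechanism falls short of the first-best payoff by $cy/4$.

Now take an EPIC mechanism. At signal 1, let $\varepsilon_L$ and $\varepsilon_H$ be the probabilities of departing from the first-best choice for the two types. Let $A$ be the probability of verifying the high report at this signal. The low type's constraint implies $\varepsilon_L\ge y(1-\varepsilon_H-A)$. The shortfall is therefore at least

$$\tfrac14\big(y\varepsilon_L+y\varepsilon_H+cA\big)\ge\tfrac14y^2>\tfrac14cy.$$

So no EPIC mechanism is optimal. Both intensities are positive, so this case serves for (a) and (b).

*Case 2: All preferences are $\{0,1\}$-valued, and there are $u,u'\in U$ with $u'\notin\{u,1-u\}$.* Then $u'$ is not constant on both level sets of $u$. Hence there are pairs $(x_j,x_j')$, $j=1,2$, with $u(x_j)=1$ and $u(x_j')=0$, such that $\delta_j=u'(x_j)-u'(x_j')$ satisfies $\delta_1<\delta_2$.

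Let the types be $(u,t)$ and $(u',1)$, where $t=(\delta_1+\delta_2)/2$. At signal $j$, let $g$ equal $-(t+\delta_j)/2$ at $x_j$, zero at $x_j'$, and $-10$ elsewhere. The principal's gain from $x_j$ over $x_j'$ is $(t-\delta_j)/2$ for the first type and $(\delta_j-t)/2$ for the second. Thus the unique first-best rule gives the first type $x_1$ and $x_2'$ at the two signals, and gives the second type $x_1'$ and $x_2$.

This rule is BIC without verification. The first type obtains $1/2$ from either report, and the second loses $(\delta_2-\delta_1)/2$ by lying. It is therefore the unique solution of (P). It is not EPIC, because the first type gains by lying at signal 2. This completes the proof of (a).

For (b), it remains to arrange $t>0$. Suppose two distinct preferences $u,u'\in U$ both approve some $x_2$ and both reject some $x_2'$, so that $\delta_2=1$. Take an alternative on which they disagree. Substitute it for $x_2$ if $u$ approves it, and for $x_2'$ otherwise. This gives a pair with $\delta_1=0$, so Case 2 applies with $t=1/2$.

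If there are no such preferences, any two distinct approval sets are disjoint or cover $X$. If every two cover $X$, then $U$ is a veto domain. Otherwise some $G_1,G_2$ do not cover $X$, and so are disjoint.

Suppose a third approval set $G$ meets $G_1$. Then $G\cup G_1=X$, so $G\supseteq G_2$. Since $G$ then meets $G_2$, we get $G=G\cup G_2=X$, which is impossible. Thus every approval set other than $G_1$ misses $G_1$. No two of these sets can cover $X$, so they are pairwise disjoint. Hence $U$ is a plurality domain. ∎
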